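\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Holographic Dark Energy and Cosmic Acceleration from Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classification{98.80.Jk, 95.36.+x}
\keywords{Cosmology, Holography, Dark energy, Scalar fields, Attractors}
{address={}}

\begin{abstract}
Holographic dark energy with a Hubble-scale cutoff accelerates the expansion at a fixed ratio of matter to dark energy if it decays into dust. The density law, the cutoff and the decay rate are normally separate postulates. We derive all three from general relativity with free scalar fields. Suppose that the potential energy initially stored in fields of Compton wavelength above $L$ behaves as $\alpha M_p^2/(4L^2)$ for large $L$. We prove that every expanding, homogeneous, flat solution then approaches the interacting holographic model, with all its parameters fixed by $\alpha$, and accelerates exactly when $\alpha>2$. Conversely, this scaling of the initial energy is necessary for a power-law expansion faster than that of dust. The result extends to slowly varying $\alpha$ and, in the accelerating case, to Bianchi types I--VIII. The proof rests on an exact monotonicity formula and assumes neither slow roll nor closeness to the attractor.
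\end{abstract}

\maketitle

\section{Introduction}

Distant supernovae indicate that the expansion of the Universe is speeding up \cite{snia}. A cosmological constant can describe this, but it leaves unexplained both the smallness of the dark energy density and its closeness to the density of matter. Holographic models address the first point by tying that density to a large length \cite{cohen}. Pav\'on and Zimdahl \cite{pz} addressed the second. They took the length to be the Hubble radius and let the dark energy decay into dust (see also \cite{horvat}), and obtained acceleration at a constant ratio of the two densities.

The weakness of this scheme is that its ingredients are put in by hand. The decay rate and the degree of saturation of the holographic bound are free functions, and the lack of a microscopic model was already stressed in \cite{zp}. Actions for holographic or Hubble-dependent dark energy have since been built with Lagrange multipliers \cite{limiao}, the cuscuton \cite{cuscuton} and minimally modified gravity \cite{vcdm}. All of them add constraints or change the gravitational sector. Accelerated scaling can also be obtained by coupling a scalar field strongly to dark matter, but the resulting force makes perturbations grow very fast \cite{amendola}.

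A separate line of work concerns large families of light scalar fields, such as the axiverse \cite{axiverse}, which has been proposed as a source of dark energy \cite{kpw}. The closest antecedent of this paper is the ``stasis'' of Dienes {\it et al.} They showed that a tower of fields which begin to oscillate one after another can keep the abundances of vacuum energy and matter fixed. In \cite{stasis1} the onset of oscillation is treated as instantaneous, and stasis is found to be an attractor of the resulting fluid model. In \cite{stasis2} the exact Klein--Gordon equation is used. There a self-similar solution is found for power-law towers, it is noted that this solution can accelerate, and attractor behavior is reported. We claim no novelty for the self-similar solution. To our knowledge, however, the evidence that it attracts under the exact dynamics has been numerical.

Here we prove that it is a global attractor, and we find the necessary and sufficient condition on the spectrum for it to be reached. That condition is the holographic scaling of the energy, and the attractor obeys the equations of \cite{pz} exactly. We first recall the holographic model and show how a cutoff at the Hubble scale arises for free fields. We then state and prove the main result, and close with its scope and limitations.

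\section{Holography}

We set $M_p^2=(8\pi G)^{-1}=1$. If the energy in a region of size $L$ may not exceed that of a black hole of the same size, its density is at most of order $L^{-2}$ \cite{cohen}. The model of \cite{pz} takes $L=H^{-1}$ and reads
\begin{equation}
\rho_x=3c^2H^2,\qquad
\dot\rho_m+3H\rho_m=\Gamma\rho_x,\qquad
\dot\rho_x+3H(1+w)\rho_x=-\Gamma\rho_x .
\label{pz}
\end{equation}
Here $\rho_x$ and $\rho_m$ are the densities of dark energy and dust. We write $r=\rho_m/\rho_x$.

\subsection{Holographic energy stored in free fields}

Consider countably many homogeneous, minimally coupled fields $\phi_i$ with masses $0<m_i\le\Lambda$ and energy densities $E_i=(\dot\phi_i^2+m_i^2\phi_i^2)/2$. The field equations are
\begin{equation}
\ddot\phi_i+3H\dot\phi_i+m_i^2\phi_i=0,\qquad
3H^2=\sum_iE_i+\rho_o,\qquad
-2\dot H=\sum_i\dot\phi_i^2+\rho_o+p_o .
\label{ekg}
\end{equation}
The subscript $o$ refers to all other components, and we distinguish two cases.

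\noindent $(i)$ In the {\em flat case} the metric is flat Robertson--Walker. The other components are conserved fluids with $0\le p_o\le\rho_o$, such as baryons, cold dark matter and radiation.

\noindent $(ii)$ In the {\em Bianchi case} the metric is of type I--VIII, the fluids are untilted and $a^3$ is the volume element. The shear $\sigma^2=\sigma_{ab}\sigma^{ab}/2$ and the spatial curvature ${}^{(3)}\!R\le0$ \cite{wald} add $\sigma^2-{}^{(3)}\!R/2$ to $\rho_o$ and $\sigma^2+{}^{(3)}\!R/6$ to $p_o$. Then $-\rho_o/3\le p_o\le\rho_o$.

In both cases $\dot\rho_o=-3H(\rho_o+p_o)$. We choose $t=0$ at any instant with $0<H<\infty$, and set $a(0)=1$. Equations (\ref{ekg}) give $0\le-\dot H\le3H^2$. Hence $H$ is positive and nonincreasing, all energies stay bounded, and the solution exists for all $t>0$.

The initial potential energy in the fields lighter than $m$ is
\begin{equation}
V(m)=\frac12\sum_{m_i\le m}m_i^2\phi_i(0)^2\equiv\frac14\,\alpha(m)\,m^2 .
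\label{V}
\end{equation}
If $\alpha(m)$ tends to a constant $\alpha$ as $m\to0$, the fields of Compton wavelength above $L$ store an energy density $\alpha/(4L^2)$. This is the holographic scaling, stated without reference to any horizon. It says that the squared displacements add up to $\alpha$ per e-fold of mass. An example is
\begin{equation}
m_i=m_*\,i^{-\beta},\qquad \phi_i(0)^2=\alpha\beta/i ,
\label{example}
\end{equation}
in which every displacement is sub-Planckian if $\beta>0$ is small.

\subsection{The infrared cutoff}

Without energy exchange the choice $L=H^{-1}$ gives $w=0$ \cite{hsu}, which led Li to use the event horizon instead \cite{li}. For free fields there is no choice to make. Fields much lighter than $H$ are frozen, those much heavier oscillate, and the boundary between them moves as $H$ falls.

To see the outcome, take a continuum of fields with constant $\alpha$, and let $H=n/t$ with $n>2/3$. As in \cite{stasis2}, each field evolves in proportion to $f(mt)$, where
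\begin{equation}
f(x)=\Gamma_{\rm E}(\nu+1)\,(2/x)^\nu J_\nu(x),\qquad \nu=(3n-1)/2,
\end{equation}
and $\Gamma_{\rm E}$ is Euler's function. Put $\mathcal E=f^2+f_x^2$ and $B=f\,(xf_x+\nu f)$. From $f_{xx}+3nf_x/x+f=0$ we find
\[
\mathcal E_x=-6nf_x^2/x,\qquad B_x=x(f_x^2-f^2),\qquad
(x^2\mathcal E+3nB)_x=-(3n-2)\,x\,\mathcal E .
\]
Since $\mathcal E=O(x^{-3n})$ at infinity, the fields heavier than $x/t$ have density and pressure
\begin{equation}
\rho_>=\frac{\alpha}{2t^2}\,\frac{x^2\mathcal E+3nB}{3n-2},\qquad
p_>=-\frac{\alpha B}{2t^2}.
\label{heavy}
\end{equation}
Setting $x=0$, we see that Einstein's equations with $\rho_o=0$ hold if and only if
\begin{equation}
\alpha=\frac{4n(3n-2)}{3n-1},\qquad\mbox{that is,}\qquad
n=n(\alpha)\equiv\frac{8+3\alpha+\sqrt{64+9\alpha^2}}{24}.
\label{n}
\end{equation}
The function $n(\alpha)$ increases from $2/3$ to infinity, and $n(2)=1$.

Now $B\propto x^{1-2\nu}J_\nu\,dJ_\nu/dx$. The lowest cutoff above which the fields are {\em exactly} pressureless is therefore $x=j$, the first positive zero of $dJ_\nu/dx$. It corresponds to the mass $\kappa H$, with $\kappa=j/n$. We call the fields heavier than $\kappa H$ dust, and the remaining ones dark energy. By (\ref{heavy}) they satisfy all three equations (\ref{pz}), with
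\begin{equation}
c^2=1-\frac{(j^2+\nu^2)f(j)^2}{\nu(2\nu+1)},\quad
r=\frac{1-c^2}{c^2},\quad
w=-\frac{3n-2}{3nc^2},\quad
\frac{\Gamma}{H}=\Big(3-\frac2n\Big)r .
\label{params}
\end{equation}
The source $\Gamma\rho_x=\alpha j^2\mathcal E(j)/(2t^3)$ is the energy carried per unit time across the moving cutoff. The condition $w>-1$ holds automatically, because the kinetic energy is positive. Some values, evaluated from the tabulated extrema of $J_\nu$, follow.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$\alpha$ & $n$ & $\kappa$ & $c^2$ & $r$ & $w$ & $\Gamma/H$\\
\hline
$2$ & $1$ & 1.84 & 0.42 & 1.41 & $-0.80$ & 1.41\\
$32/9$ & $4/3$ & 1.85 & 0.64 & 0.57 & $-0.78$ & 0.85\\
$5$ & $5/3$ & 1.83 & 0.77 & 0.30 & $-0.78$ & 0.54\\
$70/9$ & $7/3$ & 1.80 & 0.90 & 0.11 & $-0.79$ & 0.24\\
\hline
\end{tabular}
\end{center}

\section{Interacting Dark Energy}

We now show that this special solution describes the late evolution for arbitrary initial data with the holographic scaling. A positive function $F$ is called slowly varying, at zero or at infinity, if $F(bx)/F(x)\to1$ there for every $b>0$. Let $q=-1-\dot H/H^2$.

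\medskip
\noindent{\bf Main result.} {\em For any solution of (\ref{ekg}) in the flat case, the following are equivalent.

\noindent {\rm (A)} As $m\to0$, $\alpha(m)$ is slowly varying and $0<\liminf\alpha\le\limsup\alpha<\infty$.

\noindent {\rm (B)} As $t\to\infty$, $tH$ is slowly varying and $2/3<\liminf tH\le\limsup tH<\infty$.

\noindent When they hold, put $n=n(\alpha(1/t))$ and split the fields at the mass $\kappa H$. Then, as $t\to\infty$,
\begin{equation}
tH-n\to0,\qquad q+1-1/n\to0,\qquad \rho_o/H^2\to0,\qquad p_m/\rho_m\to0 ,
\label{limits}
\end{equation}
and $\rho_x/(3H^2)$, $\rho_m/\rho_x$ and $p_x/\rho_x$ differ by $o(1)$ from the values of $c^2$, $r$ and $w$ in (\ref{params}). The same is true in the Bianchi case if the lower limits $0$ in {\rm (A)} and $2/3$ in {\rm (B)} are replaced by $2$ and $1$.}
\medskip

In particular, $tH$ tends to a limit $n>2/3$ if and only if $\alpha(m)\to4n(3n-2)/(3n-1)$. The limiting expansion accelerates exactly when $\alpha>2$, and in that case shear and curvature also die out. The initial velocities, the fluid densities and the heavy part of the spectrum play no role. For a discrete spectrum energy crosses the cutoff in small jumps, so the balance equations in (\ref{pz}) are recovered after averaging over a Hubble time.

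The proof follows the pattern of rescaling, compactness and monotonicity familiar from nonlinear diffusion \cite{giga}. Below, $C$ denotes positive constants independent of time, of mass and of the rescaling.

\subsection{Bounds on the expansion}

From $0\le-\dot H\le3H^2$ we have $a^3\ge1+3H(0)t$, and $tH\ge1/4$ for large $t$. For a single field of mass $m$, $\dot E=-3H\dot\phi^2$. Thus $E$ cannot increase and $a^6E$ cannot decrease. Two further facts are needed.

\noindent (a) {\em On any interval where $3H\le m$, $a^3E$ changes by a factor of at most 9.} Indeed, $E_1=E+\frac32H\phi\dot\phi$ lies between $E/2$ and $3E/2$ and obeys $\dot E_1+3HE_1=\frac32\dot H\phi\dot\phi$. Hence $|d\ln(a^3E_1)/dt|\le3|\dot H|/m$, whose integral is at most 1.

\noindent (b) {\em If $m\ge\eta H(t_1)$ with $\eta>0$, then $E(t)\le C_\eta\,[a(t_1)/a(t)]^{1/C_\eta}E(t_1)$ for $t\ge t_1$.} To see this, put $\psi=\dot\phi+3H\phi$ and $E_2=\frac14\dot\phi^2+\frac14\psi^2+\frac12m^2\phi^2$. Then $E/2\le E_2\le C_\eta E$ and
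\[
\dot E_2=-3HE+\tfrac32\dot H\phi\psi,\qquad |\phi\psi|\le\sqrt2\,E_2/m .
\]
The claim follows on integrating $\dot E_2/E_2$, because $\int_{t_1}^\infty|\dot H|\,dt/m\le1/\eta$.

If $H$ had a positive limit, (b) would make every $E_i$ tend to zero, and so would $\rho_o$. Dominated convergence would then contradict the Friedmann equation. So $H\to0$. Under (A) some field has nonzero energy, and (a) gives $H^2\ge a^{-3}/C$ for large $t$. Therefore $T=\int_0^\infty a^{-3}dt$ is finite. Under (B) this is immediate.

Write $\phi_i=\phi_i(0)\,u(m_i,t)+\dot\phi_i(0)\,\tilde u(m_i,t)$, where $u$ and $\tilde u$ solve the Klein--Gordon equation with data $(1,0)$ and $(0,1)$. Since $|u|\le1$ and $a^3\dot u=-m^2\int_0^ta^3u\,dt'$,
\begin{equation}
|\dot u|\le m^2t,\qquad 0\le1-u\le m^2t^2/2 .
\label{small}
\end{equation}
Similarly, $a^3\dot{\tilde u}=1-m^2\int_0^ta^3\tilde u\,dt'$ gives $|\tilde u|\le2T$ and $|\dot{\tilde u}|\le a^{-3}+2mT$ for $mt\le1$. As the energy cannot increase afterwards, that of $\tilde u$ is at most $C(m^2+t^{-2})$ at all times. The $\tilde u$ parts of the fields lighter than $m$ thus have a total energy of at most
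\begin{equation}
C\,(m^2+t^{-2})\,k(m),\qquad k(m)=\sum_{m_i\le m}\dot\phi_i(0)^2\to0\quad(m\to0).
\label{vel}
\end{equation}

Next we show that there are constants $h,\delta>0$ such that, for large $t\le t'$,
\begin{equation}
\frac14\le tH(t)\le h,\qquad
\left[\frac{a(t')}{a(t)}\right]^3\ge\frac1C\left(\frac{t'}{t}\right)^{2+\delta}.
\label{bounds}
\end{equation}
This is clear under (B), so assume (A).

Take $t_1$ large and put $H_1=H(t_1)$. By (\ref{V}) and (\ref{vel}), the fields lighter than $\eta H_1$ have energy at most $[C\eta^2+o(1)]H_1^2$ from $t_1$ on. Fix $\eta$ so that this is below $3H_1^2/8$. By (b), and because $a^2\rho_o$ cannot increase, the rest of the energy drops below $3H_1^2/8$ within a fixed number $N_0$ of e-folds. Hence $H$ halves within a time $2N_0/H_1$. Summing over successive halvings gives $tH\le h$.

For the second inequality put $Q(t)=a^3/t^2$ and consider the fields with $1/(2t)<m_i\le1/t$. By (A), (\ref{small}) and (\ref{vel}), their energy at time $t$ is at least $1/(Ct^2)$. Between $t$ and $6ht$ the scale factor grows by a bounded factor, while $a^6E_i$ does not decrease. After $6ht$, (a) applies. So these fields contribute at least $Q(t)/C$ to $3a^3H^2$ at all later times. The mass bands belonging to $t=2^l$ are disjoint, and $3a^3H^2\le3h^2Q$. It follows that
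\[
Q(2^l)\ge S_l/C,\qquad S_l=\sum_{l'=l_0}^{l}Q(2^{l'}),
\]
for a fixed large $l_0$. Then $S_l\ge(1+1/C)S_{l-1}$, and so $Q(2^l)\ge C^{-1}(1+1/C)^{l-l'}Q(2^{l'})$. Since $Q$ changes by a bounded factor between $2^l$ and $2^{l+1}$, this proves (\ref{bounds}).

Finally, for $R\ge3h$ the fields heavier than $R/t$ satisfy $3H\le m_i$ from the time $3ht/R$ on. Their energy at that time is at most $3H^2$. Hence (a) and (\ref{bounds}) give
\begin{equation}
\limsup_{t\to\infty}\;t^2\!\sum_{m_i>R/t}E_i(t)\le CR^{-\delta}.
\label{tail}
\end{equation}

\subsection{The late-time limit}

Define
\[
H_\lambda(t)=\lambda H(\lambda t),\qquad u_\lambda(m,t)=u(m/\lambda,\lambda t),\qquad V_\lambda(m)=\lambda^2V(m/\lambda).
\]
Assume (A), and take any sequence $\lambda\to\infty$. By (\ref{bounds}) and $|\dot H|\le3H^2$, there is a subsequence along which $H_\lambda$ converges locally uniformly on $t>0$ and $\alpha(1/\lambda)$ tends to some $\alpha>0$. By slow variation, $V_\lambda(m)\to\alpha m^2/4$ for every $m$.

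The pair $(u_\lambda,\dot u_\lambda/m)$ also converges, uniformly for bounded $m$ and for $t$ in compact intervals. Indeed, by (\ref{small}) it is uniformly close to $(1,0)$ at small times, the evolution does not increase the Euclidean distance between two such pairs, and at later times the coefficient $H_\lambda$ converges uniformly.

In this subsection and the next, $H$ and $u$ denote the limits unless otherwise stated. They obey (\ref{small}) and (\ref{bounds}) for all $t>0$. Introduce the product
\[
\langle F_1,F_2\rangle=\alpha\int_0^\infty F_1F_2\,\frac{dm}{m}.
\]
By (\ref{vel}) the initial velocities disappear in the limit, and by (\ref{tail}) no energy escapes to infinite mass. The rescaled kinetic and potential energies therefore converge to $\|\dot u\|^2/2$ and $\|mu\|^2/2$. The same argument applies to the fields on either side of the cutoff.

We claim that $t^2\rho_o\to0$ on the original solution. In the flat case this follows from (\ref{bounds}), since $\rho_o\le Ca^{-3}$. In the Bianchi case we need an additional inequality. Iterating the integral equation
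\[
u=1-m^2\int_0^ta^{-3}(t')\int_0^{t'}a^3u\,dt''\,dt'
\]
shows that $u$ is an entire function of $m^2$, bounded by $\cosh(|m|t)$. Regard $u(|\xi|,t)$ as a function of $\xi\in\mathbb R^2$. It is square integrable and of exponential type $t$. By the Paley--Wiener theorem \cite{stein}, it is the Fourier transform of a function $\chi$ supported in the disc of radius $t$. The inequality of Cauchy--Schwarz and Plancherel's identity then give
\[
1=\Big|\int\chi\Big|^2\le\pi t^2\int|\chi|^2=\frac{t^2}{2}\int_0^\infty u^2\,m\,dm ,
\]
that is, $\|mu\|^2/2\ge\alpha/t^2$. On the original solution, $\dot H+3H^2$ is at least the potential energy. Since the sequence $\lambda$ was arbitrary,
\[
\frac{d(tH)}{d\ln t}\ge tH-3(tH)^2+\liminf\alpha-o(1).
\]
If $\liminf\alpha>2$, the right-hand side is eventually bounded below by a positive constant whenever $tH$ is at most a fixed number slightly above 1. Hence $\liminf tH>1$, and $\rho_o\le Ca^{-2}=o(t^{-2})$.

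In both cases, then, the limit satisfies
\begin{equation}
\ddot u+3H\dot u+m^2u=0,\qquad
\|\dot u\|^2=2\epsilon H^2,\qquad
\|mu\|^2=2(3-\epsilon)H^2,
\label{limit}
\end{equation}
for all $t>0$, where $\epsilon=-\dot H/H^2\in(0,3)$.

\subsection{A monotonic quantity}

We now prove that {\em the only solution of (\ref{limit}) which obeys (\ref{small}) and (\ref{bounds}) for all $t>0$ is $H=n(\alpha)/t$.}

Put $v=m\,\partial u/\partial m$. It solves $\ddot v+3H\dot v+m^2v=-2m^2u$ with zero data at $t=0$. By (a) and (\ref{bounds}), the homogeneous evolution from $t'$ to $t\ge t'$ multiplies $|\phi|+|\dot\phi/m|$ by at most $C[(1+mt')/(1+mt)]^{1+\delta/2}$. With $x=mt$, Duhamel's formula therefore gives
\begin{equation}
|u|+\Big|\frac{\dot u}{m}\Big|\le\frac{C}{(1+x)^{1+\delta/2}},\qquad
|v|+\Big|\frac{\dot v}{m}\Big|\le\frac{Cx}{(1+x)^{1+\delta/2}}.
\label{decay}
\end{equation}
Together with $|\dot u/m|\le x$, these bounds make all the products below absolutely convergent and justify their differentiation in time.

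The scale invariance of (\ref{limit}) provides a conservation law. Pointwise,
\[
\partial_t(a^3\dot uv)=a^3\left[m^2u^2+\tfrac12m\,\partial_m(\dot u^2-m^2u^2)\right].
\]
Integrate over a time interval and over $0<m<R$, and let $R\to\infty$. The boundary term vanishes by (\ref{decay}), so
\[
\frac{d}{dt}\big(a^3\langle\dot u,v\rangle\big)=a^3\|mu\|^2=2\,\frac{d}{dt}(a^3H).
\]
Both $\langle\dot u,v\rangle$ and $H$ are $O(1/t)$, and $a^3/t\to0$ as $t\to0$. The integration constant therefore vanishes. Two integrations by parts in $m$ give the other two identities in
\begin{equation}
\langle\dot u,v\rangle=2H,\qquad
\langle u,\dot v\rangle=-2H,\qquad
\langle\dot v/m,\dot u/m\rangle=\|\dot u/m\|^2 .
\label{noether}
\end{equation}

Now define the dimensionless variables
\[
s=-\frac{\langle u,\dot u\rangle}{2H},\qquad
y=\frac32\,\|\dot u/m\|^2,\qquad
X=\|\dot v/m\|^2,\qquad
W=\|v\|^2+X .
\]
They are bounded by (\ref{decay}), and $y>0$. Let a prime denote the derivative with respect to $\ln a$, which ranges over the whole real line. Differentiating $u\dot u$, $\dot u^2/m^2$ and $v^2+\dot v^2/m^2$, and using (\ref{limit}) and (\ref{noether}), we obtain
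\begin{equation}
s'=(3-\epsilon)(2-s)-3,\qquad y'=6(s-y),\qquad W'=8-6X .
\label{ode}
\end{equation}

Both $s$ and $y$ stay uniformly below 1. To see this, note that the first identity in (\ref{noether}) and Cauchy--Schwarz give $\epsilon\ge2/\|v\|^2\ge\epsilon_0>0$. The variable $z=1-s$ obeys $z'=\epsilon-(3-\epsilon)z$, so $z'\ge\epsilon_0/4$ whenever $z\le\epsilon_0/4$. If this ever occurred, $z$ would be unbounded toward the past. Hence $s\le1-\epsilon_0/4$. By (\ref{ode}), $y$ is a weighted average of past values of $s$, so it obeys the same bound.

For $\zeta<1$ put
\[
\gamma(\zeta)=\frac{2-\zeta}{3(1-\zeta)},\qquad g(\zeta)=\zeta\,\gamma(\zeta)^2 .
\]
The function $g$ is negative for $\zeta<0$ and strictly increasing on $[0,1)$. With $\gamma=\gamma(s)$, consider
\[
Z=\frac{\dot v}{m}+\Big(\frac{3\gamma s}{y}-1\Big)\frac{\dot u}{m}+\frac{\gamma}{H}\,mu .
\]
All the products in $\|Z\|^2$ are given by (\ref{limit}), (\ref{noether}) and the definitions of $s$, $y$ and $X$. The result is
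\[
\|Z\|^2=X-\frac{6\gamma^2s^2}{y}-\frac{2y}{3}-4\gamma(1-s)+2\gamma^2(3-\epsilon).
\]
We substitute $3-\epsilon=(3+s')/(2-s)$ and use the identities
\[
4\gamma(1-s)=\frac43(2-s),\qquad \frac{6\gamma^2}{2-s}=6\gamma^2s+\frac23(2-s).
\]
This gives
\begin{equation}
\|Z\|^2=X-\frac43+\frac23(s-y)-\frac{6g(s)(s-y)}{y}+\frac{2\gamma^2s'}{2-s}.
\label{Z}
\end{equation}
It follows from (\ref{ode}) and (\ref{Z}) that the bounded quantity
\begin{equation}
\mathcal F=\frac W6-\frac y9+\int_0^y\gamma(\zeta)^2\,d\zeta-2\int_0^s\frac{\gamma(\zeta)^2}{2-\zeta}\,d\zeta
\end{equation}
obeys the exact relation
\begin{equation}
\mathcal F'=-\|Z\|^2-\frac{6}{y}\,(s-y)\,[g(s)-g(y)]\le0 .
\label{mono}
\end{equation}
If $\mathcal F$ is constant, then $s=y$, and (\ref{ode}) makes $y$, $s$ and $\epsilon$ constant. In that case $1/H$ is linear in $t$, and (\ref{bounds}) forces $H=n/t$ with $n>2/3$. By (\ref{n}), $n=n(\alpha)$.

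Now take any solution of the class under consideration. By (\ref{mono}), $\mathcal F$ has limits $\mathcal F_0$ as $t\to0$ and $\mathcal F_\infty$ as $t\to\infty$. The rescaled solution $H_\lambda$ obeys the same equations and bounds, and its value of $\mathcal F$ at time $t$ is $\mathcal F(\lambda t)$. As before, we can extract convergent subsequences both for $\lambda\to0$ and for $\lambda\to\infty$. The functions $v$ and $\dot v$ converge too, by Duhamel's formula, and (\ref{decay}) lets us pass to the limit in (\ref{limit}) and in $\mathcal F$.

The two limiting solutions have constant $\mathcal F$, equal to $\mathcal F_0$ and $\mathcal F_\infty$ respectively. Both must therefore be $n(\alpha)/t$, so that $\mathcal F_0=\mathcal F_\infty$. Hence $\mathcal F$ is constant on the solution we started from, which is itself $n(\alpha)/t$. This proves the assertion.

Return now to the original solution of (\ref{ekg}). Every sequence $\lambda\to\infty$ has a subsequence along which the rescaled Hubble rate, densities and pressures converge to those of the power-law solution, with $\alpha=\lim\alpha(1/\lambda)$. This gives (B), the limits (\ref{limits}) and the statements about $c^2$, $r$ and $w$.

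\subsection{Necessity of the holographic scaling}

Assume (B). Then (\ref{vel}), (\ref{bounds}) and (\ref{tail}) hold, and $t^2\rho_o\to0$ in both cases. At $t=1/m$ we have $u(m_i,t)\ge1/2$ for all $m_i\le m$. The Friedmann equation and (\ref{vel}) therefore give $V(m)\le Cm^2$ for small $m$.

Take any sequence $\lambda\to\infty$. Along a subsequence, $H_\lambda\to n/t$ for some $n>2/3$, and so $u_\lambda\to f(mt)$. By Helly's theorem we may also assume that the monotonic functions $V_\lambda$ converge. Write their limit as $\alpha_*(m)m^2/4$, where $\alpha_*$ is bounded. The limiting Friedmann equation is
\[
\int_0^\infty\mathcal E(mt)\,d\big[\alpha_*(m)m^2/4\big]=3n^2/t^2 .
\]
After an integration by parts it becomes
\begin{equation}
\int_0^\infty\alpha_*(x/t)\,x\,f_x^2\,dx=2n\qquad\mbox{for all }t>0 .
\label{conv}
\end{equation}
This is a convolution equation in $\ln t$ with an integrable kernel, and the constant in (\ref{n}) solves it.

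Since $f_x\propto x^{-\nu}J_{\nu+1}$, the Fourier transform of the kernel at frequency $\tau$ is a nonzero multiple of the Weber--Schafheitlin integral \cite{watson}
\[
\int_0^\infty x^{-\mu}J_{\nu+1}^2\,dx=
\frac{\Gamma_{\rm E}(\mu)\,\Gamma_{\rm E}\big(\nu+\frac{3-\mu}{2}\big)}
{2^\mu\,\Gamma_{\rm E}\big(\frac{1+\mu}{2}\big)^2\,\Gamma_{\rm E}\big(\nu+\frac{3+\mu}{2}\big)},
\qquad \mu=2\nu-1-i\tau .
\]
All the arguments have positive real part, so the transform never vanishes. By Wiener's theorem \cite{wiener}, a bounded function annihilated by convolution with such a kernel vanishes almost everywhere. Hence $\alpha_*=4n(3n-2)/(3n-1)$ almost everywhere, and everywhere because $\alpha_*m^2$ is monotonic. Thus $\alpha(m/\lambda)$ tends to this constant for every $m$. As the sequence was arbitrary, (A) follows, and the proof is complete.

\subsection{Earlier epochs and variable saturation}

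In \cite{pz} the parameter $c^2$ is allowed to grow with time, to make room for the radiation and matter eras. Here no extra function is required. If the fields start from rest and their masses do not exceed $m_*$, as in (\ref{example}), their energy never exceeds $V(m_*)$. Their share of the critical density is then at most
\[
\frac{\alpha(m_*)\,m_*^2}{12H^2}
\]
at all times. The standard radiation and matter eras are undisturbed while $H\gg m_*$. For $\alpha>2$ the main result guarantees that they are followed by accelerated scaling.

At late times, any slow variation of $c^2$ and $\Gamma/H$ is dictated by the spectrum, through (\ref{params}) evaluated at $\alpha(1/t)$. For instance, if $\alpha(m)=2+\sin\ln\ln(m_*/m)+o(1)$ as $m\to0$, a flat universe alternates forever between acceleration and deceleration.

\section{Discussion and conclusions}

The interacting holographic model with a Hubble-scale cutoff is the late-time limit of Einstein gravity with free fields whose initial energy has the holographic scaling. The cutoff separates the frozen fields from the oscillating ones, and the decay is the passage of fields across it. The quantities $c^2$ and $\Gamma/H$, which are independent inputs in \cite{pz}, are fixed by the single number $\alpha$. The constant ratio $r$, which there holds by construction, is here reached from arbitrary homogeneous data with that scaling. Because the fields are canonical and minimally coupled, the dominant energy condition holds, signals stay within the light cone, and there are neither ghosts nor new forces on matter.

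With respect to \cite{stasis2}, the advance is a proof of global attraction under the exact field equations, for every $\alpha>0$, together with its converse. The proof also covers irregular discrete spectra, arbitrary initial velocities and, for $\alpha>2$, shear and negative curvature.

Several limitations remain. Our theorem concerns homogeneous solutions, and we have not confronted the model with data. The number $\alpha$ is a property of the initial state, which we do not derive from an entropy bound. The onset of acceleration is set by $m_*$, which must be of the order of the present Hubble rate; as in \cite{zp}, the timing of the transition is an input. Moreover, most of the dust on the attractor consists of fields whose masses are within a modest factor of $H$. Such fields do not cluster on galactic scales, so the matter that forms halos must come from heavier fields or from $\rho_o$. The ratio $r$ refers to all the pressureless energy.

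Finally, an infinite number of fields is an idealization. By continuous dependence on the data, a sufficiently long finite tower follows the infinite one for as long as desired. Once its lightest field oscillates, however, property (a) returns a flat universe to $a\sim t^{2/3}$. The acceleration is then transient and no event horizon forms. This causes no difficulty here, since the cutoff never refers to the future.

\end{document}
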